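\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\qn}{qn}
\DeclareMathOperator{\gt}{gt}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\title{Optimal Stack and Queue Layouts of Bounded-Degree Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many pages does a book embedding of an $n$-vertex graph of maximum degree $\Delta$ need in the worst case? For fixed $\Delta\ge3$, the bounds of Chung, Leighton, and Rosenberg (1987) and Malitz (1994) place the answer between $\Omega(n^{1/2-1/\Delta})$ and $O(n^{1/2})$. We improve both exponents and make them meet: the answer is $n^{\alpha+o(1)}$, where $\alpha=\frac{\Delta-2}{2\Delta-2}$. For cubic graphs this is $n^{1/4+o(1)}$. For queue layouts, where the same gap was open, we obtain the exact order $\Theta(n^\alpha)$. Our layouts group edges by pattern and divide their cost equitably among the vertices, as in recent work on optimal biclique partitions.

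The encoding behind our lower bound also applies to straight-line drawings. We use it to show that graphs of maximum degree $5$ have unbounded geometric thickness. This settles the degrees $5$, $6$, $7$, and $8$ left open by Bar\'at, Matou\v{s}ek, and Wood (2006), and it is best possible, since maximum degree $4$ implies geometric thickness at most $2$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

In 1983, Rosenberg~\cite{Ros83} proposed building fault-tolerant processor arrays by placing the processors on a line and routing their connections through bundles of wires, each of which behaves like a stack. Chung, Leighton, and Rosenberg~\cite{CLR87} then studied how many bundles a given network needs. This number is the \emph{book thickness} of the network~\cite{BK79}.

Fix a linear order on the vertices of a graph $G$. Two edges $ab$ and $cd$ \emph{cross} if $a<c<b<d$, and they \emph{nest} if $a<c<d<b$. A \emph{stack}, or page, is a set of edges no two of which cross, and a \emph{queue} is a set of edges no two of which nest. The \emph{stack number} $\sn(G)$, or book thickness, is the least number of stacks that partition $E(G)$, over all orders. The \emph{queue number} $\qn(G)$ is defined likewise~\cite{HR92}. Let $\sn(n,\Delta)$ and $\qn(n,\Delta)$ be their maxima over $n$-vertex graphs of maximum degree at most $\Delta$.\footnote{Throughout, $\Delta\ge3$ is fixed, implied constants may depend on $\Delta$, and $\lg$ is the binary logarithm. ``Almost all $\Delta$-regular graphs'' means a $1-o(1)$ fraction of those on the vertex set $[n]$, with $\Delta n$ even.}

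Chung, Leighton, and Rosenberg proved the following bounds for stacks, up to a $\lg^2n$ factor in the lower bound that Malitz~\cite{Mal94} removed. For queues, the upper bound is due to Dujmovi\'c and Wood~\cite{DW04} and the lower bound to Wood~\cite{Woo08}.

\begin{theorem}[\cite{CLR87,Mal94,DW04,Woo08}]\label{thm:old}
Both $\sn(n,\Delta)$ and $\qn(n,\Delta)$ are $\Omega(n^{1/2-1/\Delta})$ and $O(n^{1/2})$.
\end{theorem}

For cubic graphs, this leaves everything between $n^{1/6}$ and $n^{1/2}$. To our knowledge, these have remained the best bounds. We show that neither exponent is correct for any $\Delta\ge3$. Let
\[
\alpha:=\frac{\Delta-2}{2\Delta-2}=\frac12-\frac1{2\Delta-2}.
\]
Section~\ref{sec:queue} determines the queue number up to a constant factor.

\begin{theorem}\label{thm:queue}
$\qn(n,\Delta)=\Theta(n^\alpha)$.
\end{theorem}

This does not settle the original problem, because the stack number is not bounded by any function of the queue number~\cite{DEHMW22}. Short odd cycles are the obstacle, and Section~\ref{sec:stack} gives a different construction that overcomes it. The outcome is our main theorem.

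\begin{theorem}\label{thm:stack}
$\Omega(n^\alpha)\le\sn(n,\Delta)\le n^{\alpha+o(1)}$.
\end{theorem}

In both theorems, the lower bound holds for almost all $\Delta$-regular graphs.

The plan of our constructions has a parallel in the work of Krapivin, Przybocki, Sanhueza-Matamala, and Subercaseaux~\cite{KPSS25} on another edge-partition problem. Following Lupanov~\cite{Lup56}, they cut the vertex set into blocks and spend one biclique on each pattern that occurs on a block. They bring the cost down to the counting bound by an \emph{equitable} rule for deciding which end of an edge pays for it. We use a similar rule, although none of their theorems.

Here, every vertex receives an address of $\Delta$ digits in base $M$, and a block is a set of vertices with the same address. The pattern of an edge is the digitwise difference or sum of its two addresses, and we spend one queue or stack on each pattern. A vertex pays for an edge by giving up one of its digits, so that one entry of the pattern becomes predictable. If the payments are equitable, every edge receives two digits. There are then about $M^{\Delta-2}$ patterns, spread over $M^{2\Delta-2}$ pairs of blocks. With $n=M^{2\Delta-2}$, we can hope for about one edge per pair and a total cost of $M^{\Delta-2}=n^\alpha$. The work lies in making the edges spread out in every graph.

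A stack layout is the same as a straight-line drawing, with the vertices in convex position, whose edges are split into crossing-free layers. Dropping the convexity requirement gives the \emph{geometric thickness} $\gt(G)\le\sn(G)$. Duncan, Eppstein, and Kobourov~\cite{DEK04} proved that $\gt(G)\le2$ when $\Delta\le4$. Bar\'at, Matou\v{s}ek, and Wood~\cite{BMW06} proved a lower bound of $n^{1/2-4/\Delta-o(1)}$, which is unbounded for $\Delta\ge9$, and left open whether geometric thickness is bounded for $5\le\Delta\le8$. Section~\ref{sec:geometric} shows that it is not.

\begin{theorem}\label{thm:geometric}
For $\Delta\ge5$, almost all $\Delta$-regular graphs satisfy $\gt(G)\ge n^{\frac{\Delta-4}{2\Delta-4}}/\lg^2n$.
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Parameter & Previous exponent & Exponent proved here\\
\midrule
Stack and queue number, $\Delta=3$ & in $[1/6,\,1/2]$ & exactly $1/4$\\
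Stack and queue number, $\Delta=4$ & in $[1/4,\,1/2]$ & exactly $1/3$\\
Stack and queue number, $\Delta=5$ & in $[3/10,\,1/2]$ & exactly $3/8$\\
Geometric thickness, $\Delta=5$ & in $[0,\,1/2]$ & in $[1/6,\,3/8]$\\
\bottomrule
\end{tabular}
\caption{The worst-case exponent of $n$ for small degrees.}
\end{table}

\section{Optimal queue layouts}\label{sec:queue}

We use two elementary facts. First, edges $uv$ and $u'v'$ with $u<u'$ and $v<v'$ do not nest. Second, nesting is a partial order, so a set of edges with at most $j$ pairwise nested members splits into $j$ queues.

\subsection{Upper bound}

For queues, a theorem of Alon and Capalbo tells us how to share out the digits.

\begin{theorem}[Alon--Capalbo~\cite{AC07}]\label{thm:AC}
Let $G$ have $n$ vertices and maximum degree at most $\Delta$. There are spanning subgraphs $H_1,\dots,H_\Delta$ and bijections $\pi_i:V(G)\to[n]$ such that every edge lies in exactly two of the $H_i$, and $|\pi_i(u)-\pi_i(v)|\le4$ for all $uv\in E(H_i)$.
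\end{theorem}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:queue}]
Let $n$ be large and $M:=\lceil n^{1/(2\Delta-2)}\rceil$. We identify $\Z_M$ with $\{0,\dots,M-1\}$ when comparing digits or taking integer differences.

\smallskip\noindent\emph{The addresses.}
Choose independent uniform \emph{anchors} $a_0,a_1,\ldots\in\Z_M$, and let $\delta_w\in\{0,\dots,M-1\}$ be the residue of $a_{w+1}-a_w$. Define
\[
g(wM+t):=a_w+t+\min\{t,\delta_w\}\pmod M\qquad(0\le t<M).
\]
Each step of $g$ adds $1$ or $2$ modulo $M$. On a \emph{window} $\{wM,\dots,wM+M-1\}$, it depends on only two anchors and takes each value at most twice.

Take independent copies $g_1,\dots,g_\Delta$ and put $x_i(v):=g_i(\pi_i(v))$. Write $x=(x_1,\dots,x_\Delta)$ and $y=(x_1,\dots,x_{\Delta-1})$. In this proof, a \emph{block} is the set of vertices with a given value of $y$. Adding a constant to all anchors of $g_i$ preserves their distribution and adds that constant to $g_i$. Hence, for any vertices $u$ and $v$,
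\begin{equation}\label{eq:invariance}
x(u)\text{ is uniform on }\Z_M^\Delta\text{ and independent of }x(v)-x(u)\in\Z_M^\Delta .
\end{equation}
Order the vertices lexicographically by $(x(v),\pi_\Delta(v))$, and orient the edges arbitrarily. If $uv\in E(H_i)$, then $x_i(v)-x_i(u)$ lies in $[-8,8]$ modulo $M$.

\smallskip\noindent\emph{The edges of $H_\Delta$.}
Group these edges $uv$ by the integer vector $(x(v)-x(u),\pi_\Delta(v)-\pi_\Delta(u))$. Its last entry and two of its other entries have $O(1)$ possible values, so there are $O(M^{\Delta-2})$ groups. Lexicographic order is invariant under translation, so every group is a queue.

\smallskip\noindent\emph{Dependence within a block.}
Call $u$ and $v$ \emph{$i$-close} if $\pi_i(u)$ and $\pi_i(v)$ lie in equal or adjacent windows, and \emph{close} if this holds for some $i$. For $i<\Delta$, a vertex is $i$-close to at most $6$ vertices of any block.

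Suppose that a window of $\pi_\Delta$ contains more than $12\Delta^2$ vertices of one block. We can then greedily pick $2\Delta$ of them, no two of which are $i$-close for any $i<\Delta$. There are at most $nM^{2\Delta-1}$ candidates for such a tuple. The members of each candidate have independent uniform values of $y$. The probability that some candidate lies in one block is therefore at most
\[
nM^{2\Delta-1}\cdot M^{-(\Delta-1)(2\Delta-1)}\le 1/M .
\]
Thus, with probability $1-o(1)$,
\begin{equation}\label{eq:close}
\text{every vertex is close to $O(1)$ vertices of each block.}
\end{equation}

\smallskip\noindent\emph{The remaining edges.}
For $s\in\Z_M^{\Delta-1}$, let $\mu_s$ be the expected number of edges $uv\notin E(H_\Delta)$ with $y(v)-y(u)=s$. Each such edge lies in two of $H_1,\dots,H_{\Delta-1}$, so only $O(M^{\Delta-3})$ vectors $s$ can occur. We consider only those.

A \emph{staircase} is the set of points on a lattice path from $(0,M-1)$ to $(M-1,0)$ with steps $(1,0)$ and $(0,-1)$. Given $s$, a vector $b\in\Z_M^{\Delta-1}$, and a staircase $\Gamma$, let $Y$ count the edges $uv\notin E(H_\Delta)$ with
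\[
y(u)=b,\qquad y(v)=b+s,\qquad (x_\Delta(u),x_\Delta(v))\in\Gamma .
\]
Along $\Gamma$, the difference of the two coordinates takes each residue at most twice. By~\eqref{eq:invariance}, $\E Y\le2\mu_s/M^\Delta$.

Put $j_s:=\lceil50\mu_s/M^\Delta\rceil+M$. Call a set of edges \emph{scattered} if no end of one is close to an end of another. Scattered edges depend on disjoint sets of anchors. So $Y$ counts some $j_s$ scattered edges with probability at most
\[
(\E Y)^{j_s}/j_s!\le(e\,\E Y/j_s)^{j_s}\le8^{-M}.
\]
There are at most $M^{2\Delta}4^M$ triples $(s,b,\Gamma)$. We may therefore fix anchors for which this never happens and~\eqref{eq:close} holds. The edges counted by $Y$ have their ends in at most two blocks, so by~\eqref{eq:close} a constant fraction of them form a scattered set. Hence $Y=O(j_s)$ for every triple.

Now split the edges from block $b$ to block $b+s$ according to which end comes first. In either part, pairwise nested edges $uv$ can be listed with $u$ increasing and $v$ decreasing. Their points $(x_\Delta(u),x_\Delta(v))$ then lie on one staircase, so $O(j_s)$ queues suffice for this pair of blocks. Pairs of blocks with the same integer difference can share their queues, again by translation invariance. Each $s$ comes from at most $2^{\Delta-1}$ integer differences. The total number of queues is thus
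\[
O\Bigl(M^{\Delta-2}+\sum_sj_s\Bigr)=O\bigl(M^{\Delta-2}+n/M^\Delta\bigr)=O(n^\alpha).\qedhere
\]
\end{proof}

\subsection{Lower bound}

Let $m:=\Delta n/2$. By the formula of Bender and Canfield~\cite{BC78}, the number of $\Delta$-regular graphs on $[n]$ is
\begin{equation}\label{eq:count}
2^{m\lg n-O(n)}.
\end{equation}
The proofs of Theorem~\ref{thm:old} compare this with the number of layouts. We gain by recording only the block of each vertex, instead of its exact position.

\begin{theorem}\label{thm:lower}
Almost all $\Delta$-regular graphs have stack number and queue number $\Omega(n^\alpha)$.
\end{theorem}

\begin{proof}
We encode a $\Delta$-regular graph that has a layout with $k\le n$ stacks or with $k$ queues. Cut the order into $B:=\lceil n/k\rceil$ consecutive blocks of at most $k$ vertices. Recording the block of every vertex takes $n\lg(n/k)+O(n)$ bits.

For each stack or queue, consider the simple graph on $[B]$ formed by the pairs of distinct blocks that it joins. This graph is again a stack or a queue. It has at most $2B$ edges, since a stack is outerplanar and the edges $ab$ of a queue have distinct sums $a+b$. It is also determined by the number of edges that start and end at each vertex: the ends are matched last-in-first-out or first-in-first-out. So all $k$ graphs can be recorded in $O(kB)=O(n)$ bits.

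Every edge now lies inside a block or between a recorded pair of blocks. This leaves at most $(B+2kB)k^2\le6nk^2$ candidate pairs, and choosing $m$ of them takes $2m\lg k+O(n)$ bits. The total length is
\[
n\lg n+(\Delta-1)n\lg k+O(n).
\]
Since $(\Delta-1)\alpha=\Delta/2-1$, for $k=\lfloor cn^\alpha\rfloor$ this is at most $m\lg n-(\Delta-1)n\lg(1/c)+O(n)$. If the constant $c$ is small enough, then by~\eqref{eq:count} only a $o(1)$ fraction of the graphs can be encoded.
\end{proof}

Adding an isolated vertex when $\Delta n$ is odd, we obtain the lower bounds in Theorems~\ref{thm:queue} and~\ref{thm:stack}.

\section{Generalization to stacks}\label{sec:stack}

It is instructive to see where the previous construction breaks. Edges with a common difference form a queue, and edges with a common \emph{sum} form a stack. We would therefore like to impose equations $x_i(u)+x_i(v)=0$. Consider a triangle $uvw$. If we impose this equation on all three sides, the digits have essentially no freedom left, and the edges do not spread out. If we impose it only on $uw$ and $vw$, then $x_i(u)=x_i(v)$. The sides $uv$ of many such triangles will then cross each other.

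The remedy is to let the right-hand side depend on the earlier digits of both ends. In the second case, $x_i(u)-x_i(v)$ then depends on earlier digits of $w$. These still look random from the edge $uv$, provided that $w$ has enough digits to pay for both $uw$ and $vw$. In general, we need the vertices near an edge to be able to pay for all the other edges among them, with no help from its two ends. We first treat graphs with this property, and then reduce the general case to them.

\subsection{Equitable selection strategies}

We borrow the name of the following notion from~\cite{KPSS25}, whose strategies play the same role. Write $e_F(S)$ for the number of edges of a graph $F$ inside a vertex set $S$.

\begin{definition}
A \emph{slot} is a pair $(w,i)$ with $w\in V(F)$ and $i\in[\Delta]$. A \emph{selection strategy} assigns to every edge two slots $(w,i)$ and $(w',i')$, where $w$ and $w'$ are ends of that edge, possibly equal, and $i\ne i'$. It is \emph{equitable} if no slot is assigned twice. It \emph{avoids} $U\subseteq V(F)$ if it uses no slot of a vertex in $U$.
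\end{definition}

\begin{lemma}\label{lem:equitable}
If $2e_F(S)\le\Delta|S\setminus U|$ for all $S\subseteq V(F)$, then $F$ has an equitable selection strategy that avoids $U$.
\end{lemma}

\begin{proof}
Take two copies of each edge. The hypothesis is Hall's condition for matching the copies to distinct slots of their ends outside $U$. Given such a matching, join every edge to the owners of its two slots. This gives a bipartite multigraph of maximum degree at most $\Delta$. By K\H{o}nig's theorem it has a proper $\Delta$-edge-coloring, and we use the colors as the new indices of the slots.
\end{proof}

\subsection{Locally sparse graphs}

Put $\partial_F(S):=\Delta|S|-2e_F(S)$. A single vertex has $\partial=\Delta$, and the two ends of an edge have $\partial=2\Delta-2$.

\begin{definition}
A simple graph $Q$ of maximum degree at most $2\Delta$ is \emph{$L$-sparse} if
\begin{enumerate}
\item[(a)] $\partial_Q(S)\ge0$ for all $S\subseteq V(Q)$, and
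\item[(b)] $\partial_Q(S)\ge2\Delta-2$ whenever $2\le|S|\le L$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:sparse}
For every $\varepsilon>0$ there is an $L$ such that every $L$-sparse graph $Q$ with at most $n$ vertices satisfies $\sn(Q)=O_\varepsilon(n^{\alpha+\varepsilon})$.
\end{proposition}

\begin{proof}
For an integer $R\ge2$, let $T:=\Delta(R+1)$ and $K:=2(R-1)$. The ratio $(T-K)/(2T-K)$ tends to $\alpha$ as $R$ grows. Fix $R$ so that it is less than $\alpha+\varepsilon$, and set $r:=3RT$ and $L:=2(2\Delta)^{r+1}$. Below, ``bounded'' means bounded in terms of $\Delta$ and $R$.

Assume that $n$ is large, and take a prime $p$ with $n^{1/(2T-K)}\le p\le2n^{1/(2T-K)}$. Fix a coloring $\chi$ of $V(Q)$ with a bounded number of colors in which distinct vertices at distance at most $2r+2$ have different colors. Each vertex $v$ will receive an address $x(v)\in\F_p^T$. For $0\le j\le R$, the levels $j\Delta+1,\dots,j\Delta+\Delta$ form \emph{round} $j$.

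\smallskip\noindent\emph{Who pays in each round.}
By (a) and Lemma~\ref{lem:equitable}, $Q$ has an equitable selection strategy. Let $D_i$ be the digraph with an arc $u\to v$ whenever the slot $(u,i)$ is assigned to $uv$. All its outdegrees are at most $1$.

Label the arcs of $D_i$ by residues modulo $R$. On a directed cycle, use the labels $1,2,3,\dots$ in order, starting from any arc. Label every other arc $u\to v$ by the number of steps from $u$ to a sink or a cycle. For $j\in[R]$, obtain $D_{i,j}$ by deleting the arcs labeled $j$. The labels along a directed path form at most three runs of consecutive residues, so every directed path of $D_{i,j}$ has fewer than $3R$ arcs. Every directed cycle of $D_{i,j}$ has fewer than $R$ arcs.

\smallskip\noindent\emph{The equations.}
For each arc $u\to v$ of $D_{i,j}$, with $t:=j\Delta+i$, impose
\begin{equation}\label{eq:main}
2x_t(u)+x_t(v)=\sum_{s<t}\bigl(a_sx_s(u)+b_sx_s(v)\bigr).
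\end{equation}
The coefficients $a_s,b_s\in\F_p$ are chosen later, with a separate family for each triple $(\chi(u),\chi(v),t)$. Round $0$ has no equations. Each arc is deleted in exactly one round, so every edge has exactly $K$ equations. These are at distinct levels, and hence are linearly independent.

Call $x_t(u)$ the \emph{pivot} of~\eqref{eq:main}. No variable is the pivot of two equations. A variable that is not a pivot is \emph{free}. Any values of the free variables extend uniquely to a solution, one level at a time. Indeed, the equations on a cycle of length $g<R$ have determinant $2^g-(-1)^g$, which is nonzero modulo the large prime $p$. The other pivots follow by working backwards along the arcs. We choose the free variables independently and uniformly.

Say that a pivot \emph{depends on} all variables written in its equation, whatever their coefficients. For an edge $e=uv$, let $W(e)$ be the smallest set of variables that contains those of $u$ and $v$ and is closed under dependence. A step of dependence either follows an arc of $D_{i,j}$ within a level, or lowers the level and moves along at most one edge. So all variables in $W(e)$ belong to the set $S(e)$ of vertices within distance $r$ of $\{u,v\}$. Note that $|S(e)|\le L$ and that $\chi$ is injective on $S(e)$.

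\begin{claim}\label{claim:uniform}
The coefficients can be chosen so that, for every edge $e=uv$, the pair $(x(u),x(v))$ is uniform on the $p^{2T-K}$ solutions of the equations of $e$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $\mathcal E$ be the set of equations with pivot in $W(e)$. It contains the equations of $e$; let $\mathcal E'$ consist of the others. The solutions of $\mathcal E$ in the variables $W(e)$ correspond bijectively to the values of the free variables in $W(e)$. So the restriction of $x$ to $W(e)$ is a uniform solution of $\mathcal E$. A surjective linear map preserves uniformity. It therefore suffices to show that any values of $x(u)$ and $x(v)$ extend to a solution of $\mathcal E'$.

For this we use a second selection strategy. Let $F:=Q[S(e)]-e$ and $U:=\{u,v\}$. For $S\subseteq S(e)$, property (b) gives
\[
2e_F(S)\le2\bigl(e_Q(S\cup U)-1\bigr)\le\Delta\bigl(|S\cup U|-2\bigr)=\Delta|S\setminus U|.
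\]
By Lemma~\ref{lem:equitable}, $F$ has an equitable selection strategy that avoids $U$. An edge of $F$ has at most two equations in round $j$. Match them to the variables $x_{(j-1)\Delta+i}(w)$ of the \emph{previous} round given by its two new slots $(w,i)$. Every equation of $\mathcal E'$ is now matched to a variable on its right-hand side. These variables are distinct, lie in $W(e)$, and belong to neither $u$ nor $v$.

Regard the coefficients $a_s,b_s$ as indeterminates, and take the square matrix of $\mathcal E'$ in the matched variables. Since $\chi$ is injective on $S(e)$, each diagonal entry is, up to sign, an indeterminate that occurs nowhere else in the matrix. The determinant is thus a nonzero polynomial over $\F_p$.

These matrices have bounded size and entries from a bounded set. So only a bounded number of them arise as $e$ varies, and the product of their determinants has bounded degree. As $p$ is large, some choice of coefficients in $\F_p$ makes all of them invertible. We can then solve $\mathcal E'$ for the matched variables, whatever the values of the others.
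\end{proof}

\noindent\emph{The edges spread out.}
Write every edge as $uv$ with $\chi(u)<\chi(v)$. Its \emph{type} records these two colors, the levels of its equations, and which end holds the pivot at each of those levels. There is a bounded number of types, and edges of one type satisfy the same equations.

Let $uv$ and $u'v'$ be distinct edges of one type. Then $u\ne u'$, since the neighbors of a vertex have distinct colors. So $u$ and $u'$ are at distance more than $2r+2$, and $S(uv)$ is disjoint from $S(u'v')$. A type therefore has at most $n$ edges, whose address pairs are mutually independent. By Claim~\ref{claim:uniform}, each is uniform on $p^{2T-K}\ge n$ values. The probability that some $\ell$ of them coincide is at most $n/\ell!$. We may thus fix addresses for which every address pair is shared by $O(\lg n)$ edges of each type.

\smallskip\noindent\emph{The stacks.}
Read the digits as integers in $[0,p)$. Order the vertices lexicographically by $(\chi(v),x(v))$, breaking ties arbitrarily. The \emph{pattern} of an edge $uv$ has, at level $t$, the entry
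\[
\begin{cases}
x_t(u)+x_t(v)&\text{if $uv$ has no equation at level $t$},\\
\lfloor(2x_t(u)+x_t(v))/p\rfloor&\text{if it has one with pivot $x_t(u)$},\\
\lfloor(x_t(u)+2x_t(v))/p\rfloor&\text{if it has one with pivot $x_t(v)$}.
\end{cases}
\]
Each type has at most $3^K(2p)^{T-K}$ patterns.

Suppose that $uv$ and $u'v'$ have the same type and pattern but different address pairs. Let $t$ be the first level at which the pairs differ. If there is an equation at level $t$, then its right-hand side is the same for both edges. Together with the pattern, it determines the left-hand side as an integer. So in all three cases, a linear form with positive coefficients takes the same integer value on $(x_t(u),x_t(v))$ and on $(x_t(u'),x_t(v'))$. Hence $x_t(u)-x_t(u')$ and $x_t(v)-x_t(v')$ are nonzero and have opposite signs. Since $u,u'$ precede $v,v'$, the two edges nest and do not cross.

Thus $O(\lg n)$ stacks suffice for each type and pattern. The total is $O_\varepsilon(p^{T-K}\lg n)=O_\varepsilon(n^{\alpha+\varepsilon})$.
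\end{proof}

\subsection{Removing the dense spots}

In a graph of maximum degree at most $\Delta$, at most $\partial(X)$ edges leave a set $X$. A set that violates (b) is therefore nearly cut off from the rest, and we can shrink it to a few vertices. The \emph{quotient} of a graph by a partition is the simple graph on the parts in which two parts are adjacent if some edge joins them.

\begin{lemma}\label{lem:reduction}
Let $G$ have maximum degree at most $\Delta$ and $n\ge2L$ vertices. Then $V(G)$ can be partitioned either
\begin{enumerate}
\item[(i)] into two sets of size at most $(1-\frac1{2L})n$, joined by fewer than $2\Delta$ edges, or
\item[(ii)] into pieces of size at most $\frac n{2L}$, each left by at most $2\Delta^2$ edges, whose quotient is $L$-sparse.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a nonempty set $X$ a \emph{cluster} if $\partial_G(X)\le2\Delta-3$ and, in addition, either $|X|=1$ or every vertex of $X$ has at least $\Delta/2$ neighbors in $X$. Every singleton is a cluster. A cluster with $\frac n{2L}<|X|\le\frac n2$ gives (i), so assume that there is none. Let $\mathcal P$ be a partition of $V(G)$ into as few clusters of size at most $\frac n{2L}$ as possible.

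A cluster $X\in\mathcal P$ with $\partial_G(X)\le\Delta$ becomes a single piece. For any other $X\in\mathcal P$ we have $\Delta\ge4$ and $|X|\ge2$, so each vertex sends at most $\Delta/2$ edges out of $X$. Start with one piece for each \emph{boundary vertex}, meaning a vertex of $X$ with a neighbor outside $X$. Keep merging two pieces as long as their union sends at most $\Delta/2$ edges out of $X$. If $\Delta$ or more pieces remained, then by averaging over pairs the number of edges leaving $X$ would be at least
\[
\tfrac\Delta2\bigl(\lfloor\Delta/2\rfloor+1\bigr)>2\Delta-3 .
\]
So at most $\Delta-1$ pieces remain. Add all other vertices of $X$ to one of them, or let $X$ be one piece if it has no boundary vertex.

Every edge leaving a piece of $X$ touches one of the fewer than $2\Delta$ boundary vertices of $X$, so there are at most $2\Delta^2$ such edges. The quotient $Q$ has maximum degree at most $2\Delta$. Moreover, a set $S$ of $q\ge2$ pieces of one cluster has $q\le\Delta-1$, and hence
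\begin{equation}\label{eq:inside}
\partial_Q(S)\ge q(\Delta-q+1)\ge2\Delta-2 .
\end{equation}

Suppose that $Q$ violates (a) or (b), and let $S$ be an inclusion-minimal set violating that condition. Sets of at most two vertices violate neither condition. So deleting any vertex from $S$ increases $\partial_Q$, which means that $Q[S]$ has minimum degree greater than $\Delta/2$.

For $X\in\mathcal P$, let $S_X$ be the set of pieces of $X$ in $S$. Let $\bar S$ be the union of the clusters with $S_X\ne\emptyset$. Each of these clusters satisfies $\partial_G(X)\le\partial_Q(S_X)$. This is clear if $\partial_G(X)\le\Delta$. Otherwise, a piece of $X$ has at most $\Delta/2$ neighbors outside $X$, so $|S_X|\ge2$ and~\eqref{eq:inside} applies. Every edge of $Q[S]$ between different clusters comes from at least one edge of $G[\bar S]$ between them. Summing over the clusters gives
\[
0\le\partial_G(\bar S)\le\partial_Q(S).
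\]
Hence $S$ does not violate (a).

If $S$ violates (b), then $\partial_G(\bar S)\le2\Delta-3$ and $|\bar S|\le L\cdot\frac n{2L}=\frac n2$. Every vertex of $\bar S$ has at least $\Delta/2$ neighbors in $\bar S$. For a singleton cluster this follows from the minimum degree of $Q[S]$, and for the other clusters it holds by definition. So $\bar S$ is a cluster, and our assumption gives $|\bar S|\le\frac n{2L}$. By~\eqref{eq:inside}, it is a union of at least two members of $\mathcal P$. This contradicts the choice of $\mathcal P$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:stack}]
Fix $\varepsilon>0$, take $L$ from Proposition~\ref{prop:sparse}, and apply Lemma~\ref{lem:reduction}. We lay out each part optimally on an interval of its own. Edges inside different parts do not cross, so the parts can share their stacks.

In case (i), give each remaining edge a new stack. In case (ii), arrange the intervals according to the layout of $Q$ from Proposition~\ref{prop:sparse}. Greedily color the edges between pieces with $4\Delta^2$ colors, so that edges leaving the same piece get different colors. Two edges of one color cross exactly when their images in $Q$ cross, so $O_\varepsilon(n^{\alpha+\varepsilon})$ new stacks suffice. In either case,
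\[
\sn(n,\Delta)\le\sn\bigl(\lfloor(1-\tfrac1{2L})n\rfloor,\Delta\bigr)+O_\varepsilon(n^{\alpha+\varepsilon}).
\]
Summing the geometric series gives $\sn(n,\Delta)=O_\varepsilon(n^{\alpha+\varepsilon})$.
\end{proof}

\section{Geometric thickness}\label{sec:geometric}

Bar\'at, Matou\v{s}ek, and Wood encode a drawing through the order type of its vertices. This costs about $4\lg n$ bits per vertex, against the $\frac\Delta2\lg n$ bits per vertex in~\eqref{eq:count}, which is why they need $\Delta\ge9$. As in Theorem~\ref{thm:lower}, we record only a block for each vertex. Exact geometric information is kept for a sample of the edges, small enough that its cost is negligible.

We need two known results. The first is the cutting lemma.

\begin{theorem}[Chazelle--Friedman~\cite{CF90}]\label{thm:cutting}
Given at most $n$ lines and $1\le k\le n$, the plane can be subdivided into $O((n/k)^2)$ triangles, possibly unbounded, so that the interior of each meets at most $k$ of the lines.
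\end{theorem}

The second is standard (compare~\cite{GP86}). Given a list of $N$ oriented lines, every point on none of them has a \emph{sign vector} in $\{-,+\}^N$. Call the set of all these vectors the \emph{type} of the list.

\begin{lemma}\label{lem:types}
Lists of $N\ge2$ oriented lines have at most $2^{O(N\lg N)}$ types.
\end{lemma}

\begin{proof}
By Helly's theorem, the type is determined by which triples of open half-planes intersect. For each triple, this is a fixed semialgebraic condition on nine coefficients. So the type is determined by the signs of $O(N^3)$ polynomials of bounded degree in $3N$ variables. By Warren's theorem~\cite{War68}, $s$ polynomials of bounded degree in $\ell\le s$ variables have at most $(O(s/\ell))^\ell$ sign patterns in $\{-,0,+\}^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geometric}]
Let $k:=\lfloor n^{(\Delta-4)/(2\Delta-4)}/\lg^2n\rfloor$. We encode a $\Delta$-regular graph on $[n]$ that has a straight-line drawing with $k$ crossing-free layers. After a small perturbation, no three vertices are collinear and no two lie on a vertical line.

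\smallskip\noindent\emph{The sample.}
Sample each edge independently with probability $1/\lg n$, and \emph{mark} the ends of the sampled edges. Within each layer, draw vertical \emph{walls} up and down from every end of a sampled edge, until they hit a sampled edge of that layer or run to infinity. If a layer has $s$ sampled edges, then these edges and the walls cut the plane into $O(s+1)$ open \emph{trapezoids}. Each is an intersection of at most four half-planes, bounded by vertical lines through vertices or by lines supporting edges. We claim that some sample has the following properties.
\begin{enumerate}
\item[(1)] It has $O(n/\lg n)$ edges.
\item[(2)] There are $O(n)$ crossings in total between an edge and a wall of the same layer.
\item[(3)] Every trapezoid meets $O(\lg^2n)$ edges of its own layer.
\end{enumerate}
A wall passes the first $j$ edges of its layer above or below its starting point only if none of them is sampled. So, given that an edge is sampled, each of its four walls crosses at most $\lg n$ edges in expectation. The expected number of crossings in (2) is thus at most $4m$. By Markov's inequality, (1) and (2) hold together with probability at least $1/2$. For (3), there are $O(n^4)$ possible trapezoids in each layer. One that meets more than $6\lg^2n$ edges of the layer misses all the sampled ones with probability at most $n^{-6}$. A union bound proves the claim.

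\smallskip\noindent\emph{The dictionary.}
List and orient the $O(n/\lg n)$ lines that support a sampled edge or pass vertically through a marked vertex. The \emph{dictionary} records the type of this list. It also lists the $O(n/\lg n)$ trapezoids of all layers. For each, it gives the layer, the at most four sign conditions that define it, and the trapezoids that can be entered through a wall on its right side. There are at most two of these, since a vertical line contains at most one vertex. By Lemma~\ref{lem:types}, a dictionary can be specified in $O(n)$ bits.

For every dictionary that can occur, fix once and for all a \emph{model}: one drawing, with a sample, that produces it. Fix also a subdivision as in Theorem~\ref{thm:cutting} for the listed lines of the model. The interiors of its triangles are our \emph{blocks}.

Each block meets $O(k)$ trapezoids of the model, counted over all layers. Indeed, a listed line carries one sampled edge or at most $2\Delta$ walls, so at most $2\Delta k$ sampled edges and walls meet the block. In each layer, insert first the sampled edges and then the walls. The relative interior of each avoids all the earlier ones, so each insertion adds at most one region within the block. The total over the $k$ layers is at most $k+2\Delta k$.

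\smallskip\noindent\emph{The encoding.}
Write down the dictionary, the marked vertices, and all edges with a marked end. By (1), this takes $O(n)$ bits.

The drawing and its model have the same type. So for each unmarked vertex $v$, we can choose a point of the model that has the same sign vector as $v$ and lies in a block. Record this block, using $2\lg(n/k)+O(1)$ bits. For a trapezoid $\tau$, let $C(\tau)$ be the set of unmarked vertices whose block meets the model's copy of $\tau$. The decoder now knows all these sets, and
\begin{equation}\label{eq:candidates}
\sum_\tau|C(\tau)|=O(nk).
\end{equation}
An unmarked vertex that lies in $\tau$ belongs to $C(\tau)$, because $\tau$ and its copy are defined by the same sign conditions.

For each unmarked vertex $u$, record how many of the remaining edges have $u$ as their left end. Such an edge $uv$ is disjoint from the sampled edges of its layer, so it passes between trapezoids only through walls. We describe it in three steps.
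\begin{itemize}
\item Name the trapezoid of its layer that contains $u$, among the $O(k)$ whose copies meet the block of $u$. This takes $\lg k+O(1)$ bits.
\item Describe its route to the trapezoid $\tau$ containing $v$, with $O(1)$ bits per wall and $O(1)$ bits to stop. By (2), all routes together take $O(n)$ bits.
\item Name $v$ within $C(\tau)$, using $\lceil\lg|C(\tau)|\rceil$ bits.
\end{itemize}
By (3) and~\eqref{eq:candidates}, the numbers $|C(\tau)|$ in the last step sum to $O(nk\lg^2n)$ over all edges. By concavity of the logarithm, that step takes at most $m\lg(k\lg^2n)+O(n)$ bits in total.

The whole encoding therefore has length at most
\[
2n\lg(n/k)+\Delta n\lg k+\Delta n\lg\lg n+O(n)\le m\lg n-(\Delta-4)n\lg\lg n+O(n).
\]
By~\eqref{eq:count}, for $\Delta\ge5$ it covers only a $o(1)$ fraction of the $\Delta$-regular graphs.
\end{proof}

\section{Related work}

The exponent $\alpha$ has appeared for another parameter. Hendrey, Norin, Steiner, and Turcotte~\cite{HNST23} proved that the largest twin-width of a $\Delta$-regular graph is $n^{\alpha+o(1)}$. Their arguments also pass through a sparse quotient with far fewer than $n$ vertices, and the count in Theorem~\ref{thm:lower} is of the same kind as theirs. We lose no $n^{o(1)}$ factor there because the quotient of a stack or a queue costs only $O(1)$ bits per block.

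Addresses in which every edge is local in two of $\Delta$ coordinates were introduced by Alon and Capalbo~\cite{AC07} to build sparse universal graphs. Alon, Benjamini, Zakharov, and Zhukovskii~\cite{ABZZ25} gave injective labelings by abelian groups with $n^{1-2/\Delta+o(1)}$ distinct sums along the edges. Lexicographic orders were used by Wood~\cite{Woo05} for queue layouts of graph products. The obstacle that triangles pose to stack layouts underlies the lower bounds of~\cite{DEHMW22,EHMNSW24}.

The matching step of Lemma~\ref{lem:equitable} is Hakimi's orientation theorem~\cite{Hak65}. The sampling of trapezoids in Section~\ref{sec:geometric} is the technique of Clarkson and Shor~\cite{CS89}.

\section{Further directions}

The exponents for stacks and queues are now known for every fixed degree, as is the degree at which geometric thickness becomes unbounded. Our arguments leave three questions open.
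\begin{itemize}
\item Theorem~\ref{thm:stack} is tight only up to a factor $n^{o(1)}$. Is $\sn(n,\Delta)=\Theta(n^\alpha)$?
\item For $\Delta\ge5$, we only place the exponent of geometric thickness between $\frac{\Delta-4}{2\Delta-4}$ and $\frac{\Delta-2}{2\Delta-2}$. The lower value is $\alpha$ with $\Delta$ replaced by $\Delta/2$. Can it be attained by sharing the edges equitably between the two coordinates of the plane?
\item Our lower bounds come from counting. Is there an explicit family of cubic graphs with stack number or queue number $n^{1/4-o(1)}$?
\end{itemize}

\end{document}
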